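# Adiabatic evolution through a zero-energy resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional quantum particle in a slowly varying potential, when its bound state reaches the continuous spectrum at a zero-energy resonance. If the level touches the threshold and returns, we prove that the survival probability has a limit which depends on the type of contact but not on the potential. We compute this limit for every order of contact; for a smooth nondegenerate contact it is $(3-\sqrt5)/2$. If the level dives into the continuum, the particle is emitted with probability one and is not recaptured. Both results follow from the reduction of the adiabatic limit to a time-dependent point interaction.

## 1. Introduction and Main Results

The adiabatic theorem states that a slowly driven system follows an isolated eigenvalue [Ka]. The gap may even close, provided that the eigenprojection stays regular [AE, Te]. When two eigenvalues nearly cross, the loss is given by the Landau–Zener formula [Ha, Jo]. Much less is known when an eigenvalue meets the continuous spectrum. In three dimensions the bound state then typically spreads over all space, and its projection has no norm limit.

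Two predictions have been made for this situation. The first is that a level which dives into the continuum loses its particle, even if the level reappears later. This was proved for a two-channel model with rank-one coupling in [CJKN], and for the Dirac equation in [PD]. In both works the threshold state is square integrable, which never happens for the ground state of a three-dimensional short-range Schrödinger operator. A one-dimensional shrinking square well is analysed in [SF].

The second prediction concerns a level which touches the threshold and returns. Following Demkov's zero-range theory of electron detachment (see [DO]), Devdariani [De] solved the zero-range model with a quadratic contact and found a survival probability of about $38\%$. Sokolovski and Pons [SP1, SP2] argued that this value is universal. They also predicted a universal limit for each power-law contact, which they evaluated numerically. To our knowledge, there is no proof of this universality and no formula for a general power.

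In this paper we prove both predictions for bounded, compactly supported potentials in $\mathbb R^3$ with a resonance at threshold, and we find the formula. No symmetry or smallness is assumed.

The starting point is an idea of Carlone, Correggi, Falconi and Olivieri [CCFO]: a resonant potential of range $\sigma$, detuned in time by a relative amount of order $\sigma$, generates a time-dependent point interaction as $\sigma\to0$. They used it to derive zero-range dynamics from a polaron model. In our problem nothing shrinks, but the bound state grows, and on its own length scale the potential looks exactly like this. To solve the resulting zero-range problem, we use its scale invariance to pass to imaginary time, where positivity determines the solution.

In §§1.1–1.2 we introduce the driven system and its effective dynamics, and the results are in §1.3. Effective operators are denoted by calligraphic letters. We write $G_k$ for both $(-\Delta+k^2)^{-1}$ and its kernel $e^{-k|x|}/(4\pi|x|)$. Constants $C$ do not depend on the adiabatic parameter.

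### 1.1. Driven system

Let $B\subset\mathbb R^3$ be a ball, and let $V:[-1,1]\to L^\infty(B;\mathbb R)$ be continuous, with $V(s)=0$ outside $B$. Let $U_\varepsilon$ be the propagator of
$$i\varepsilon\,\partial_s\psi=H(s)\psi,\qquad H(s)=-\Delta+V(s).$$

**Definition 1.1 (Resonant potential).** A potential $V_0$ is *resonant* if the solutions of $\phi=-G_0*(V_0\phi)$ form a one-dimensional space, and $\int V_0\phi\ne0$ for $\phi\neq0$. We take $\phi$ real with $\int V_0\phi=-4\pi$, so that $\phi\sim1/|x|$ at infinity.

When the lowest eigenvalue reaches zero, the potential is always resonant [KS]. Near a resonant $V_0$ there is a real analytic function
$$\kappa(V)=-\frac1{4\pi}\int(V-V_0)\phi^2+O(\|V-V_0\|_\infty^2)\tag{1.1}$$
such that $-\Delta+V$ has a small negative eigenvalue exactly when $\kappa(V)>0$. This eigenvalue is simple and equals $-\kappa(V)^2$ (Lemma 2.1). We write $\kappa(s)=\kappa(V(s))$ and make the following assumptions.

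* **(A1)** $V(0)$ is resonant. The map $V$ is $C^2$ for $s\ne0$, and $\|\partial_s^jV\|_\infty\le C|s|^{\delta-j}$ for $j=1,2$ and some $\delta>0$.
* **(A2)** There are $\nu>0$, $c_->0$ and $c_+\ne0$ such that, for $j=0,1,2$,
$$\partial_s^j\big(\kappa(s)-c_\pm|s|^\nu\big)=o(|s|^{\nu-j})\qquad\text{as }s\to0^\pm .$$
* **(A3)** The eigenvalue $-\kappa(s)^2$ continues to a simple isolated eigenvalue $E(s)$ on $[-1,0)$. If $c_+>0$, it also does so on $(0,1]$.

If $V$ is smooth and $\kappa$ vanishes to finite order $m$, then $\nu=m$ and $c_+=(-1)^mc_-$. Another example for (A1)–(A2) is $V_0-|s|^\nu W$, with $\int W\phi^2>0$. Other bound states may be present.

Let $\Psi(s)$ be a real normalized eigenfunction for $E(s)$, continuous for $s\neq 0$. We study
$$\psi_\varepsilon(s)=U_\varepsilon(s,-1)\Psi(-1).$$

### 1.2. Effective dynamics

Set
$$n=2\nu+1,\qquad\tau=\varepsilon^{1/n},\qquad\sigma=\tau^\nu,\qquad(D_\sigma\psi)(y)=\sigma^{-3/2}\psi(y/\sigma).$$
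Since $\varepsilon=\tau\sigma^2$, the propagator $W_\sigma(t,t')=D_\sigma U_\varepsilon(\tau t,\tau t')D_\sigma^*$ is generated by
$$K_\sigma(t)=-\Delta+\sigma^{-2}V(\tau t,y/\sigma).$$

For $\beta\in\mathbb R$, let $\mathcal H_\beta$ be the point interaction with inverse scattering length $\beta$ [AGHH]:
$$(\mathcal H_\beta+k^2)^{-1}=G_k+\frac{4\pi}{k-\beta}|G_k\rangle\langle G_{\bar k}|.\tag{1.2}$$
We identify a radial function $v(|y|)/(\sqrt{4\pi}|y|)$ with $v\in L^2(\mathbb R_+)$. Then $\mathcal H_\beta$ acts as $-\partial_r^2$ with the condition $v'(0)=-\beta v(0)$, and $-\Delta$ becomes the Dirichlet Laplacian $\mathcal H_D$. For $\beta>0$, the bound state $g_\beta(r)=\sqrt{2\beta}\,e^{-\beta r}$ has energy $-\beta^2$.

The effective dynamics $\mathcal U(t,t')$ on radial functions is generated by $\mathcal H_{\beta(t)}$, where
$$\beta(t)=c_\pm|t|^\nu\qquad\text{for }\pm t\ge0 .$$
The state which was bound in the remote past is, at $t=0$, the unit vector
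$$u_{\rm in}=\lim_{T\to\infty}e^{-i\int_{-T}^0\beta^2}\,\mathcal U(0,-T)\,g_{\beta(-T)}.\tag{1.3}$$
These objects are constructed in Lemmas 2.3 and 2.4.

### 1.3. Main results

**Theorem 1.2 (Touching the threshold).** *Assume (A1)–(A3) with $c_+>0$, and let $\ell=\pi^{-1}\log(c_+/c_-)$. Then*
$$\lim_{\varepsilon\to0}|\langle\Psi(1)|\psi_\varepsilon(1)\rangle|^2=\exp\left\{-2\int_0^\infty\frac{\sinh^2(\nu x)+\sin^2(\ell x)}{\cosh x\,\sinh((2\nu+1)x)}\,\frac{dx}x\right\}.\tag{1.4}$$

**Theorem 1.3 (Diving into the continuum).** *Assume (A1)–(A3) with $c_+<0$. There are real phases $\theta_\varepsilon$ and a radial unit vector $f$, which depends only on $\nu$ and $c_\pm$, such that for every $s_1\in(0,1]$*
$$\sup_{s_1\le s\le1}\big\|\psi_\varepsilon(s)-e^{i\theta_\varepsilon}e^{is\Delta/\varepsilon}D_\sigma^*f\big\|\xrightarrow[\varepsilon\to0]{}0.\tag{1.5}$$
*In particular, the probability of finding the particle in any given bound state of $H(1)$ tends to zero.*

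**Remark 1.4 (Special values).** Denote by $P_\nu$ the limit (1.4) for $c_+=c_-$. We have
$$\frac{2\sinh^22x}{\cosh x}=2(\cosh3x-\cosh x),\qquad\frac{2\sinh^2x}{\cosh x\sinh3x}=\frac{2\cosh4x-6\cosh2x+4}{\sinh6x}.$$
The identity $\int_0^\infty\frac{\cosh px-1}{x\sinh qx}\,dx=-\log\cos\frac{\pi p}{2q}$, valid for $|p|<q$, then gives
$$P_2=\frac{\cos^2(3\pi/10)}{\cos^2(\pi/10)}=\frac{3-\sqrt5}2\approx0.382,\qquad P_1=\frac{16}{27}.$$
The first is the value predicted in [De, SP1]. At $\nu=0$, formula (1.4) reduces to $|\langle g_{c_+}|g_{c_-}\rangle|^2$, the result for a sudden jump.

**Remark 1.5 (No recapture).** Theorem 1.3 makes no spectral assumption after the level has disappeared. Bound states may reappear in any way. The particle leaves with momentum of order $\varepsilon^{\nu/(2\nu+1)}$, and its rescaled momentum distribution is universal.

**Remark 1.6 (Scope).** We do not treat zero-energy eigenvalues or contacts of infinite order, and we do not obtain rates of convergence.

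Both theorems rest on the following reduction.

**Theorem 1.7 (Effective dynamics at threshold).** *Under (A1)–(A3) there are real phases $\theta_\varepsilon$ such that, for every $t\ge0$,*
$$e^{-i\theta_\varepsilon}D_\sigma\psi_\varepsilon(\tau t)\xrightarrow[\varepsilon\to0]{}\mathcal U(t,0)u_{\rm in}\qquad\text{in }L^2(\mathbb R^3).$$

**Remark 1.8 (Relation to [CCFO]).** The approximation theorem of [CCFO] concerns a potential of fixed shape on bounded time intervals. Here the shape varies, possibly by much more than $\sigma$, and the rescaled time interval has length $2/\tau\to\infty$. We therefore give an independent proof.

## 2. Approximation by the Effective Dynamics

This Section contains the proof of Theorem 1.7, in three steps:

* we expand the resolvent at threshold, and use the expansion to follow the bound state until the gap is of order $\sigma^2$ (Lemmas 2.1 and 2.2);
* we construct the effective dynamics, also for complex time (Lemmas 2.3 and 2.4);
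* we prove that $W_\sigma$ converges to it on bounded intervals (Proposition 2.5).

The first lemma is a version with parameters of a standard expansion [KS, AGHH].

**Lemma 2.1 (Threshold expansion).** *Let $V_0$ be resonant and set $\eta=-V_0\phi/4\pi$. In a complex neighbourhood of $(V_0,0)$ there are analytic functions $\kappa(V)\in\mathbb C$ and $\Pi(V,k)\in\mathscr B(L^2(B))$ with the following properties. The function $\kappa$ satisfies (1.1) and is real for real $V$, and $\Pi(V_0,0)=-4\pi|\eta\rangle\langle\eta|$. For real $V$, $\operatorname{Re}k>0$ and $k\ne\kappa(V)$,*
$$(-\Delta+V+k^2)^{-1}=G_k-G_k\frac{\Pi(V,k)}{k-\kappa(V)}G_k.\tag{2.1}$$
*If $\kappa(V)>0$, then $-\kappa(V)^2$ is a simple eigenvalue.*

*Proof.* On $L^2(B)$, the operator $F=1+VG_k1_B$ is analytic in $(V,k)$ and Fredholm of index zero. At $(V_0,0)$ its kernel is $\mathbb C\eta$ and the kernel of its adjoint is $\mathbb C\phi|_B$. Hence $\tilde F=F+|\phi\rangle\langle\eta|$ is invertible nearby, and
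$$F^{-1}=\tilde F^{-1}+d^{-1}\tilde F^{-1}|\phi\rangle\langle\eta|\tilde F^{-1},\qquad d=1-\langle\eta|\tilde F^{-1}\phi\rangle .$$
If $d=0$, the kernel of $F$ is one-dimensional.

At $(V_0,0)$ we have $\tilde F^{-1}\phi=\eta/\|\eta\|^2$ and $(\tilde F^{-1})^*\eta=\phi/\|\phi\|_{L^2(B)}^2$. Moreover $\int\eta=1$, $G_0\eta=\phi/4\pi$, and $\partial_kG_k|_{k=0}$ has kernel $-1/4\pi$. With $N=\|\eta\|^2\|\phi\|^2_{L^2(B)}$, this gives
$$Nd=k+\frac1{4\pi}\int(V-V_0)\phi^2+O\big(|k|^2+\|V-V_0\|_\infty^2\big).$$
By the implicit function theorem, $d=(k-\kappa(V))d_1$, with $d_1$ analytic and $d_1(V_0,0)=1/N$. Since $d$ is real for real arguments, so is $\kappa$.

The function $\Pi=(k-\kappa)F^{-1}V$ is analytic and equals $|\eta\rangle\langle V_0\phi|=-4\pi|\eta\rangle\langle\eta|$ at $(V_0,0)$. The remaining claims follow from the resolvent identity and the Birman–Schwinger principle. ∎

We fix $s_0>0$ so small that, for $0<|s|\le s_0$, Lemma 2.1 applies to $V(s)$ and
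$$|\kappa(s)|\asymp|s|^\nu,\qquad|\partial_s^j\kappa|\le C|\kappa||s|^{-j},\qquad\|\partial_s^j\Pi(V(s),k)\|\le C|s|^{-j},\qquad j\le2.\tag{2.2}$$

**Lemma 2.2 (Adiabatic evolution with a closing gap).** *For $-1\le s<0$,*
$$\big\|\psi_\varepsilon(s)-e^{-\frac i\varepsilon\int_{-1}^sE}\,\Psi(s)\big\|\le C\varepsilon|s|^{-n}.$$

*Proof.* For small $|s|$, consider the contour $z=-k^2$ with $|k-\kappa(s)|=\kappa(s)/2$. It encloses $E(s)$ and no other spectrum. Its length and its distance from $E(s)$ are of order $\kappa^2$. On it, $\|G_k\|\le C\kappa^{-2}$, while $G_k1_B$ and $1_BG_k$ have norm at most $C\kappa^{-1/2}$. By (2.1) and (2.2), differentiating at fixed $z$,
$$\|\partial_s^j(H(s)-z)^{-1}\|\le C\kappa^{-2}|s|^{-j},\qquad j\le2 .$$
The eigenprojection $P$ and the reduced resolvent $Q$ are
$$P=-\frac1{2\pi i}\oint(H-z)^{-1}dz,\qquad Q=\frac1{2\pi i}\oint\frac{(H-z)^{-1}}{z-E}\,dz .$$
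Thus $\|\partial_s^jP\|\le C|s|^{-j}$ for $j\le2$, and $\|\partial_s^jQ\|\le C|s|^{-2\nu-j}$ for $j\le1$. By (A3), these bounds extend to $[-1,0)$.

Since $\dot\Psi=\dot P\Psi$ is orthogonal to $\Psi$, the vector $\chi=Q\dot P\Psi$ satisfies
$$(H-E)\chi=\dot\Psi,\qquad\|\chi\|\le C|s|^{-n},\qquad\|\dot\chi\|\le C|s|^{-n-1}.$$
Now $(i\varepsilon\partial_s-H+E)(\Psi+i\varepsilon\chi)=-\varepsilon^2\dot\chi$, and Duhamel's formula gives the claim. ∎

We turn to the effective dynamics. The operator $\mathcal H_\beta+\beta^2$ on $L^2(\mathbb R_+)$ has the quadratic form
$$\mathfrak a_\beta[v]=\|v'+\beta v\|^2,\qquad v\in H^1(\mathbb R_+).$$
For $\operatorname{Re}\zeta\ge0$ we consider
$$\partial_tv=-\zeta\big(\mathcal H_{\beta(t)}+\beta(t)^2\big)v.\tag{2.3}$$
As in [CCFO], we approximate $\beta$ by step functions. The charge equation used in part (ii) below goes back to [SY].

**Lemma 2.3 (Effective propagators).**

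*(i) Equation (2.3) defines contractions $\mathcal U^\zeta(t,t')$, $t\ge t'$. They are strongly continuous in $(t,t',\zeta)$, analytic for $\operatorname{Re}\zeta>0$, positivity preserving for $\zeta=1$, and isometric for $\zeta=i$. We set $\mathcal U(t,t')=e^{i\int_{t'}^t\beta^2}\mathcal U^i(t,t')$.*

*(ii) If $0\notin[t_0,t_1]$ and $f\in C_c^\infty(0,\infty)$, then $v(t)=\mathcal U(t,t_0)f$ belongs to $C^\infty([t_0,t_1];H^1)$, and $v(t)\in\mathscr D(\mathcal H_{\beta(t)})$.*

*Proof.* (i) On a bounded interval, replace $\beta$ by its step approximations. Their total variations are uniformly bounded. The corresponding propagators are products of semigroups and have all the stated properties.

Put $N_\beta=\mathfrak a_\beta+\|\cdot\|^2$. Each semigroup contracts its own $N_\beta$, and $N_{\beta'}\le(1+C|\beta-\beta'|)N_\beta$. Hence data in $H^1$ give solutions which are uniformly bounded in $H^1$. For two $H^1$-bounded weak solutions with parameters $\beta_1,\beta_2$, the positivity of $\mathfrak a_{\beta_1}$ yields
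$$\frac d{dt}\|v_1-v_2\|^2\le C|\zeta|\,|\beta_1(t)-\beta_2(t)|.$$
So the approximations converge, uniformly for bounded $\zeta$, to a weak solution, which is unique in this class. We extend to $L^2$ by density.

(ii) Let $q_0(t)$ be the boundary value of the Neumann evolution of $f$. It is smooth and vanishes to infinite order at $t_0$. Consider
$$q(t)=q_0(t)+\sqrt{i/\pi}\int_{t_0}^t\frac{\beta(t')q(t')}{\sqrt{t-t'}}\,dt'.$$
On functions vanishing to infinite order at $t_0$, differentiation commutes with the Abel integral. The Neumann series therefore converges in every $C^j$, and $q$ is smooth and vanishes to infinite order at $t_0$.

Define $v$ through its cosine transform,
$$\hat v(t,p)=e^{-ip^2(t-t_0)}\hat f(p)+i\sqrt{2/\pi}\int_{t_0}^te^{-ip^2(t-t')}\beta(t')q(t')\,dt'.$$
Integration by parts gives
$$\hat v=\sqrt{2/\pi}\,\frac{\beta q}{1+p^2}+O\big((1+p^2)^{-2}\big),$$
and this expansion can be differentiated in $t$. Hence $v$ has the stated regularity, and $v-\beta q\,e^{-r}$ lies in the Neumann domain, so that $v_r(t,0)=-\beta q$. The equation for $q$ says that $v(t,0)=q(t)$. Thus $v$ solves the effective Schrödinger equation, and we conclude by uniqueness. ∎

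**Lemma 2.4 (Incoming solution).** *For $\operatorname{Re}\zeta\ge0$, $\zeta\ne0$ and $t\le0$, the limit*
$$v^\zeta(t)=\lim_{T\to\infty}\mathcal U^\zeta(t,-T)g_{\beta(-T)}$$
*exists, with error at most $C|\zeta|^{-1}T^{-n}$. It is continuous in $\zeta$ and analytic for $\operatorname{Re}\zeta>0$. In particular, $u_{\rm in}=v^i(0)$.*

*Proof.* For $t<0$, write $g=g_{\beta(t)}$. Then
$$\dot g=\frac\nu t\Big(\frac12-\beta r\Big)g,\qquad(\mathcal H_\beta+\beta^2)(r^2g)=-4\Big(\frac12-\beta r\Big)g.$$
Hence $\big(1+\frac{\nu r^2}{4\zeta t}\big)g$ solves (2.3) up to the residual $\frac\nu{4\zeta}\partial_t(r^2g/t)$, whose norm is at most $C|\zeta|^{-1}|t|^{-n-1}$. By Duhamel's formula,
$$\|\mathcal U^\zeta(-T,-T')g_{\beta(-T')}-g_{\beta(-T)}\|\le C|\zeta|^{-1}T^{-n},\qquad T'\ge T.$$
Since $\mathcal U^\zeta$ is a contraction, all the claims follow. ∎

Next we rescale (2.1). From now on $k=e^{i\pi/4}$, so that $|k-b|\ge(1+|b|)/C$ for all real $b$. Put $\beta_\sigma(t)=\kappa(\tau t)/\sigma$ and
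$$(A_\sigma h)(y)=\int_BG_k(y-\sigma x)h(x)\,dx,\qquad(A'_\sigma u)(x)=(G_ku)(\sigma x),\quad x\in B .$$
For $|t|\le s_0/\tau$,
$$R_\sigma(t):=(K_\sigma(t)+k^2)^{-1}=G_k-Y_\sigma(t),\qquad Y_\sigma(t)=\frac{A_\sigma\Pi(V(\tau t),\sigma k)A'_\sigma}{k-\beta_\sigma(t)}.\tag{2.4}$$

Translations are continuous in $L^2$, so $A_\sigma$ and $A_\sigma'$ converge in norm to $h\mapsto G_k\int h$ and $u\mapsto(G_ku)(0)$, respectively. On a bounded interval, (A2) gives $\beta_\sigma\to\beta$ uniformly and $\dot\beta_\sigma\to\dot\beta$ in $L^1$. By (A1), $\partial_t\Pi=O(\tau^\delta|t|^{\delta-1})$. Comparing with (1.2) and writing $\mathcal R(t)=(\mathcal H_{\beta(t)}+k^2)^{-1}$, we obtain, in operator norm,
$$R_\sigma\to\mathcal R\ \text{ locally uniformly},\qquad\dot R_\sigma\to\dot{\mathcal R}\ \text{ in }L^1_{\rm loc}.\tag{2.5}$$

**Proposition 2.5 (Convergence of the propagators).** *For radial $f\in L^2(\mathbb R^3)$ and $t_0\le t_1$, we have $W_\sigma(t_1,t_0)f\to\mathcal U(t_1,t_0)f$.*

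*Proof.* For any $w\in C^1([t_0,t_1];L^2)$,
$$(i\partial_t-K_\sigma)R_\sigma w=i\dot R_\sigma w+R_\sigma(i\dot w+k^2w)-w.\tag{2.6}$$

Suppose first that $0\notin[t_0,t_1]$. By density, we may take $f$ and $v$ as in Lemma 2.3(ii). Choose $w=(i\partial_t+k^2)v$, so that $\mathcal Rw=v$. By (2.5), the right side of (2.6) converges in $L^1_tL^2$ to $(i\partial_t-\mathcal H_{\beta(t)})v=0$, and $R_\sigma w\to v$ uniformly. Duhamel's formula gives the claim.

Now take $w$ constant and $f=\mathcal R(0)w$. For $t,t'\in[-d,d]$ with $d\le1$, (2.5) and (2.6) give
$$\limsup_{\sigma\to0}\|W_\sigma(t,t')f-f\|\le C(d+d^\nu)\|w\|.$$
Such $f$ are dense, so the left side tends to zero as $d\to0$ for every $f\in L^2$. To treat an interval containing $0$, we remove $(-d,d)$ from it, apply the first case, and let $d\to0$, using the strong continuity of $\mathcal U$. ∎

*Proof of Theorem 1.7.* Fix $T>0$. By Lemma 2.2, $\psi_\varepsilon(-\tau T)$ lies within $CT^{-n}$ of $\Psi(-\tau T)$, up to a phase. The vector $D_\sigma\Psi(-\tau T)$ is an eigenvector of $K_\sigma(-T)$ with eigenvalue $-\beta_\sigma(-T)^2$. By the norm resolvent convergence (2.5), it converges to $g_{\beta(-T)}$ up to a phase. Proposition 2.5 and Lemma 2.4 then yield
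$$\limsup_{\varepsilon\to0}\ \min_{\theta\in\mathbb R}\|D_\sigma\psi_\varepsilon(0)-e^{i\theta}u_{\rm in}\|\le CT^{-n}.$$
Since $T$ is arbitrary, this proves the case $t=0$. For $t>0$ we apply Proposition 2.5 once more. ∎

## 3. Computation of the Survival Probability

In this Section we prove Theorem 1.2. We first take $\beta(t)=|t|^\nu$ and determine $v^\zeta(0)$ through its Mellin transform. Let
$$(d_\lambda v)(r)=\lambda^{1/2}v(\lambda r),\qquad(\mathcal Mv)(p)=\int_0^\infty r^{-1/2+2ip}v(r)\,dr.$$
Then $\mathcal Md_\lambda v=\lambda^{-2ip}\mathcal Mv$, and Plancherel's theorem reads
$$\|v\|^2=\frac1\pi\int|\mathcal Mv|^2dp,\qquad\int_0^\infty v_1v_2\,dr=\frac1\pi\int\mathcal Mv_1(-p)\,\mathcal Mv_2(p)\,dp.\tag{3.1}$$

**Lemma 3.1 (Passage to imaginary time).** *Let $m=\mathcal Mv^1(0)$. Then $\mathcal Mv^i(0)(p)=e^{-\pi\nu p/n}m(p)$.*

*Proof.* For $\zeta>0$, set $\lambda=\zeta^{-\nu/n}$. The map $v(t)\mapsto d_\lambda v(\zeta^{1/n}t)$ takes solutions of (2.3) with parameter $1$ to solutions with parameter $\zeta$, and it preserves the family $g_{\beta(t)}$. Hence
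$$\mathcal Mv^\zeta(0)(p)=\zeta^{2i\nu p/n}m(p),\qquad\zeta>0 .$$
Test this identity against a compactly supported function of $p$. By Lemma 2.4, both sides are analytic for $\operatorname{Re}\zeta>0$ and continuous at $\zeta=i$. The identity therefore holds at $\zeta=i$. ∎

Set $a=\nu+\frac12$. For $0<\gamma<\frac{1+a}2$, define $\gamma^*=\frac{1+a}2-\gamma$ and
$$\Phi_\gamma(p)=\exp\int_0^\infty\frac{(\cos px-1)\sinh\gamma x}{\sinh(x/2)\sinh(ax/2)}\,\frac{dx}x,\qquad|\operatorname{Im}p|<\gamma^* .$$
Up to a constant factor, this is $G(p-i\gamma)/G(p+i\gamma)$, where $G$ is the hyperbolic gamma function with periods $1$ and $a$. We use the known Fourier transform of this ratio ([Ru, Appendix C]; see also [FKV]): there is a constant $C_\gamma>0$ such that
$$\int_{\mathbb R}\Phi_\gamma(p)\,e^{2\pi ip\xi/a}\,dp=C_\gamma\Phi_{\gamma^*}(\xi),\qquad|\operatorname{Im}\xi|<\gamma.\tag{3.2}$$

The next proof combines a Mellin recursion with the Bohr–Mollerup argument. Similar recursions for Abel equations with power coefficients appear in [BSV].

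**Lemma 3.2 (Imaginary-time profile).** *With $\gamma=(\nu+1)/2$, we have $m(p)m(-p)=|m(p)|^2=m(0)^2\Phi_\gamma(p)$ and $m(0)>0$.*

*Proof.* The energy identity for (2.3) gives $2\int_{-\infty}^0\mathfrak a_{\beta(t)}[v^1(t)]\,dt\le1$. Applied to differences, it also shows that the limit in Lemma 2.4 holds in $L^2_{\rm loc}(H^1)$. Hence
$$w(t)=e^{-|t|^n/n}v^1(t),\qquad t\le0,$$
is a nonzero, nonnegative weak solution of $w_t=w_{rr}$ with $w_r(t,0)=-\beta(t)w(t,0)$. Let $q(y)=w(-y,0)\ge0$. Since $\|v^1\|\le1$ and
$$|v(0)|^2\le2\|v\|\big(\mathfrak a_\beta[v]^{1/2}+\beta\|v\|\big),$$
the transform $Z(z)=\int_0^\infty y^{z-1}q(y)\,dy$ is finite for $z\ge1$.

We apply Duhamel's formula with the Neumann heat kernel. Since $\|w(t)\|\to0$ as $t\to-\infty$, we get
$$w(-y,r)=\int_y^\infty\frac{e^{-r^2/(4(y'-y))}}{\sqrt{\pi(y'-y)}}\,y'^{\,\nu}q(y')\,dy'.\tag{3.3}$$
In particular, $q\not\equiv0$. Let $r\downarrow0$, multiply by $y^{z-1}$ and integrate. By Tonelli's theorem,
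$$Z(z)=\frac{\Gamma(z)}{\Gamma(z+\frac12)}Z(z+a),\qquad z>0.\tag{3.4}$$
So $Z$ is finite and positive on $(0,\infty)$, and analytic for $\operatorname{Re}z>0$.

By Hölder's inequality, $L=\log Z$ is convex. From (3.4) and $(\log\Gamma)''(z)=\int_0^\infty xe^{-zx}(1-e^{-x})^{-1}dx$, we obtain
$$L''(z)-L''(z+a)=\int_0^\infty\frac{xe^{-zx}}{1+e^{-x/2}}\,dx .$$
Thus $L''(z+ja)$ decreases to a nonnegative limit as $j\to\infty$. This limit vanishes almost everywhere, because by (3.4)
$$\int_z^{z+a}L''=(\log\Gamma)'(z+\tfrac12)-(\log\Gamma)'(z)\xrightarrow[z\to\infty]{}0.$$
Summing over $j$ and using continuity,
$$L''(z)=\int_0^\infty\frac{xe^{-zx}}{(1+e^{-x/2})(1-e^{-ax})}\,dx.$$

Now (3.3) at $y=0$, together with (3.4), gives
$$M(z):=\int_0^\infty r^{2z-1}w(0,r)\,dr=\frac{4^z}{2\sqrt\pi}\,\Gamma(z+\tfrac12)Z(z).$$
Therefore
$$(\log M)''(z)=\int_0^\infty xe^{-zx}\varrho(x)\,dx,\qquad\varrho(x)=\frac{1-e^{-(a+1/2)x}}{(1-e^{-x})(1-e^{-ax})}.$$
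We integrate twice from $z=\frac14$ and continue analytically. Since $m(p)=M(\frac14+ip)$, this yields
$$\log\frac{|m(p)|^2}{m(0)^2}=2\int_0^\infty(\cos px-1)\,e^{-x/4}\varrho(x)\,\frac{dx}x .$$
Finally, $2e^{-x/4}\varrho(x)=\sinh(\gamma x)/[\sinh(x/2)\sinh(ax/2)]$, and $m(-p)=\overline{m(p)}$ because $w$ is real. ∎

*Proof of Theorem 1.2.* The family $V(-s)$ satisfies (A1)–(A3) with $c_+$ and $c_-$ interchanged. Let $\tilde\psi_\varepsilon$ be the corresponding solution, starting from $\Psi(1)$. Since $H(s)$ is real, $U_\varepsilon(0,1)\Psi(1)=\overline{\tilde\psi_\varepsilon(0)}$. Hence
$$\langle\Psi(1)|\psi_\varepsilon(1)\rangle=\int_{\mathbb R^3}\tilde\psi_\varepsilon(0)\,\psi_\varepsilon(0)\,dx .$$

Let $v=v^i(0)$ be the incoming state for $\beta=|t|^\nu$. By scaling, the incoming state for $\beta=c|t|^\nu$ is $d_{c^{1/n}}v$. By Theorem 1.7, the modulus of the amplitude converges to $|S|$, where
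$$S=\int_0^\infty v\,d_\lambda v\,dr,\qquad\lambda=(c_+/c_-)^{1/n}.$$
We use $\|v\|=1$, (3.1), Lemmas 3.1 and 3.2, and then (3.2) with $\gamma^*=\frac14$ and $n=2a$:
$$S=\frac{\int\Phi_\gamma(p)\lambda^{-2ip}\,dp}{\int\Phi_\gamma(p)e^{-2\pi\nu p/n}\,dp}=\frac{\Phi_{1/4}(-\ell/2)}{\Phi_{1/4}(i\nu/2)} .$$
The last step is allowed because $\nu/2<\gamma$. The substitution $x\mapsto4x$ shows that
$$\Phi_{1/4}(\xi)=\exp\left\{-\int_0^\infty\frac{\sin^2(2\xi x)}{\cosh x\,\sinh nx}\,\frac{dx}x\right\}.$$
Hence $S^2$ is the right side of (1.4). ∎

## 4. Escape to the Continuum

We now assume $c_+<0$ and write $b(t)=-\beta(t)=|c_+|t^\nu$ for $t>0$. We first show that the effective evolution becomes free. Scattering for time-dependent point interactions was studied in [Ya]; for the case at hand we give a direct proof. We then show that the outgoing wave remains free under the true dynamics.

**Lemma 4.1 (Asymptotic freedom).** *For every $u\in L^2(\mathbb R_+)$, the limit $\lim_{t\to\infty}e^{it\mathcal H_D}\mathcal U(t,0)u$ exists.*

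*Proof.* Let $v$ be a solution with datum in $C_c^\infty(0,\infty)$ at some positive time, and put $q(t)=v(t,0)$. By Lemma 2.3(ii), the energy $\mathcal E=\|v_r\|^2+b|q|^2$ satisfies $\dot{\mathcal E}=\dot b|q|^2\le(\dot b/b)\mathcal E$. Hence
$$\|v_r(t)\|^2\le Cb(t),\qquad|q(t)|\le C.\tag{4.1}$$

We claim that, for $h\in H^1_0(\mathbb R_+)$ and $T>0$,
$$\sup_{t\ge T}\big\|\mathcal U(t,T)h-e^{-i(t-T)\mathcal H_D}h\big\|^2\le\frac{4\|h\|\|h'\|}{b(T)}.\tag{4.2}$$
By density, we may take $h\in C_c^\infty(0,\infty)$. Let $v$ and $v_D$ be the two evolutions in (4.2), and set $y=v-v_D$ and $F(t)=\partial_rv_D(t,0)$. If $\check h$ is the sine transform of $h$, Plancherel's theorem in $t$ gives
$$\int_{\mathbb R}|F|^2dt=2\int_0^\infty p|\check h(p)|^2dp\le2\|h\|\|h'\|.$$

The function $y$ solves the free equation, with $y(T)=0$, $y(t,0)=q$ and $y_r(t,0)=bq-F$. Therefore
$$\frac d{dt}\|y\|^2=-2\operatorname{Im}(\bar qF).\tag{4.3}$$
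By (4.1), we may take the transform $\tilde y(\omega)=\int_T^\infty e^{i\omega t}y\,dt$ for $\operatorname{Im}\omega=\mu>0$. It equals $\tilde q(\omega)e^{-\sqrt{-\omega}\,r}$, with $\operatorname{Re}\sqrt{-\omega}>0$. By Plancherel's theorem,
$$\operatorname{Re}\int_T^\infty e^{-2\mu t}\,\bar q\,(bq-F)\,dt=-\frac1{2\pi}\int_{\operatorname{Im}\omega=\mu}\operatorname{Re}\sqrt{-\omega}\;|\tilde q|^2\,d\omega\le0 .$$
The Cauchy–Schwarz inequality and the limit $\mu\to0$ give $\int_T^\infty b|q|^2\le\int_T^\infty|F|^2/b$. Hence $\int_T^\infty|qF|\le\|F\|_2^2/b(T)$, and (4.3) proves (4.2).

Now let $v$ be a solution with datum in $C_c^\infty(0,\infty)$ at $t=1$. For $T\ge1$, put $h=v(T)-q(T)e^{-b(T)r}\in H_0^1$. By (4.1),
$$\|h-v(T)\|\le Cb(T)^{-1/2},\qquad\|h'\|\le Cb(T)^{1/2}.$$
Then (4.2) yields
$$\sup_{t\ge T}\big\|e^{it\mathcal H_D}v(t)-e^{iT\mathcal H_D}v(T)\big\|\le Cb(T)^{-1/4}\xrightarrow[T\to\infty]{}0.$$
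The general case follows by approximating $\mathcal U(1,0)u$ with such data. ∎

**Lemma 4.2 (Outgoing waves stay free).** *Let $u_0(t)=e^{it\Delta}h$, where the Fourier transform of $h$ is in $C_c^\infty(\mathbb R^3\setminus\{0\})$. There is $C_h$ such that, for all $T\ge1$,*
$$\limsup_{\varepsilon\to0}\ \sup_{T\le t\le1/\tau}\|W_\sigma(t,T)u_0(T)-u_0(t)\|\le C_h/T .$$

*Proof.* By non-stationary phase, for every $N$,
$$\sup_{|y|\le1}\big(|u_0(t,y)|+|\dot u_0(t,y)|\big)\le C_Nt^{-N}.\tag{4.4}$$

For $T\le t\le s_0/\tau$, we use (2.6) with $w=(-\Delta+k^2)u_0$. Its right side vanishes if $R_\sigma$ is replaced by $G_k$. Thus, by (2.4),
$$R_\sigma w=u_0-Y_\sigma w,\qquad(i\partial_t-K_\sigma)R_\sigma w=-i\dot Y_\sigma w-Y_\sigma(i\dot w+k^2w).$$
By (2.2), the operator $\Pi/(k-\beta_\sigma)$ and its $t$-derivative are uniformly bounded on this interval. Moreover $A'_\sigma w=u_0(t,\sigma\,\cdot)$ and $A_\sigma'\dot w=\dot u_0(t,\sigma\,\cdot)$ on $B$. By (4.4), both $Y_\sigma w$ and the residual are $O(t^{-2})$. Duhamel's formula gives the bound $C_h/T$ up to time $s_0/\tau$.

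For later times we only use that $V$ is bounded and supported in $B$. By (4.4),
$$\|(i\partial_t-K_\sigma)u_0\|\le C_N\sigma^{-1/2}t^{-N}.$$
The integral of this over $t\ge s_0/\tau$ is $O(\tau^{N-1-\nu/2})$, which tends to zero for large $N$. ∎

*Proof of Theorem 1.3.* By Lemma 4.1, the vector $f=\lim_{t\to\infty}e^{-it\Delta}\mathcal U(t,0)u_{\rm in}$ exists. It is radial, has norm one, and depends only on $\nu$ and $c_\pm$. Take $h$ as in Lemma 4.2. Theorem 1.7 at time $T$ and Lemma 4.2 give
$$\limsup_{\varepsilon\to0}\sup_{T\le t\le1/\tau}\big\|e^{-i\theta_\varepsilon}D_\sigma\psi_\varepsilon(\tau t)-e^{it\Delta}f\big\|\le\big\|\mathcal U(T,0)u_{\rm in}-e^{iT\Delta}f\big\|+2\|f-h\|+\frac{C_h}T .$$
For small $\varepsilon$, the range $T\le t\le1/\tau$ contains all $t=s/\tau$ with $s\in[s_1,1]$. We let $T\to\infty$ and then $h\to f$. Since $D_\sigma^*e^{i(s/\tau)\Delta}=e^{is\Delta/\varepsilon}D_\sigma^*$, we obtain (1.5).

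Finally, the momentum distribution of $e^{i\Delta/\varepsilon}D_\sigma^*f$ concentrates at the origin as $\varepsilon\to0$. Hence $\psi_\varepsilon(1)$ converges weakly to zero, which is the last claim. ∎
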